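\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{From synchronised sample paths to the global return map\\
of stochastic mixed-mode oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
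We give a short proof, and a necessary correction, of the theorem of Berglund,
Gentz and Kuehn on the global return map of a noisy system with one fast and two
slow variables. A random change of time makes the fast direction contracting
during the whole return, including the jump at the fold, so that one application
of Gronwall's lemma controls the sample paths. For a timescale ratio $\eps$ and
noise intensities $\sigma$ and $\sigma'$ on the fast and slow variables, the
spreading in the slow direction is at most of order $\sigma\eps^{1/6}+\sigma'$.
This yields the original estimate, under fewer conditions, whenever $\sigma'$ is
at least of order $\sigma\eps^{1/6}$. We also show that this spreading is attained
by generic systems. The original estimate is therefore false for smaller
$\sigma'$, and the one proved here is its sharp replacement.
\end{abstract}

\section{Introduction}
\label{sec:intro}

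Many chemical and neural oscillators alternate between a few small oscillations
and a large excursion. In a common class of fast--slow models for these
mixed-mode oscillations, the small oscillations take place near a folded node.
The large excursion is a loop around an S-shaped critical manifold, which brings
the orbit back to the folded node; see~\cite{BKW} and the survey~\cite{survey}.
The point of return decides how many small oscillations follow. To predict the
patterns seen in the presence of noise, one thus has to know how widely this point
is spread.

The sample-path method of~\cite{BG03,BGbook} answers such questions near
attracting slow manifolds and simple bifurcations, and was applied to the folded
node in~\cite{BGK12}. Berglund, Gentz and Kuehn~\cite{BGK} then analysed the whole
loop. The first of their main results, \cite[Theorem~6.1]{BGK}, describes the
global return, and is the subject of this article. Their local results at the
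folded node, Theorems~6.2 and~6.4, are not considered here.

The theorem follows a sample path from a point $P_2$ after the folded node to a
section $\Sigma_1$ before it. It compares the first-hitting point
$(x_1,y_1^*,z_1)$ with its deterministic counterpart $(x_1^*,y_1^*,z_1^*)$, and
asserts that there are constants $h_0,\kappa,C>0$ such that
\begin{multline}
\label{eq:original}
\P\bigl\{\abs{x_1-x_1^*}>h\text{ or }\abs{z_1-z_1^*}>h_1\bigr\}
\leqs\frac C\eps\biggl(
\exp\biggl\{-\frac{\kappa h^2}{\sigma^2+(\sigma')^2}\biggr\}\\
+\exp\biggl\{-\frac{\kappa h_1^2}{\sigma^2\eps\abs{\log\eps}+(\sigma')^2}\biggr\}
+\exp\biggl\{-\frac{\kappa\eps}{\sigma^2+(\sigma')^2\eps^{-1/3}}\biggr\}\biggr)
\end{multline}
for $h\leqs h_0$ and $h^2/h_0\leqs h_1\leqs h$. Here $\eps$ is the ratio of
timescales, while $\sigma$ and $\sigma'$ are the noise intensities on the fast
variable $x$ and on the slow variables $(y,z)$.

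The argument in~\cite{BGK} splits the return into six transitions. It
block-diagonalises the variational equation by means of two Riccati equations, and
brings the stochastic system into normal form at the fold. It then crosses the
jump through about $\abs{\log\eps}$ further sections, with a new deterministic
reference solution on each. We know of no other approach to~\eqref{eq:original}.
Among related works, \cite{GR} computes the effect of noise on the period of
relaxation oscillators, and~\cite{BBZ} expands the mean and variance of the slow
variable after a planar fold, for noise acting on that variable only.

The difficulty comes from the jump. A sample path that leaves the fold slightly
ahead of the deterministic solution is soon far away from it, although both trace
almost the same curve. But a first-hitting point depends only on the curve, so we
may run the sample path at any speed we like. We slow it down when it is ahead,
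and speed it up when it is behind. This feedback makes the fast direction
contracting all the way from $P_2$ to $\Sigma_1$. A single Gronwall estimate, in
the original coordinates and around one reference solution, then covers the whole
return.

Adapting a phase by a pathwise differential equation is an idea from the stability
theory of stochastic travelling waves; see~\cite{Stannat,KS}, and~\cite{HH} for a
related construction. Our bound on the linearised process follows~\cite{BGbook},
and the function $p$ in Section~\ref{ssec:sync} is a linear substitute for one of
the Riccati solutions of~\cite{BGK}. The scaling used at the fold is
classical~\cite{MR,SW}, but we prove the estimates that we need there.

Section~\ref{sec:setup} lists the assumptions. Section~\ref{sec:det} treats the
deterministic solution, and Section~\ref{sec:stoch} the synchronised sample paths.
The results on the return map are in Section~\ref{sec:return}:
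\begin{itemize}
\item \textbf{Theorem~\ref{thm:return}} \emph{(global return map)}
proves~\eqref{eq:original} for all noise intensities, with $\sigma^2\eps^{1/3}$ in
place of $\sigma^2\eps\abs{\log\eps}$. It requires neither ellipticity nor the
conditions involving $h_0$.
\item \textbf{Theorem~\ref{thm:sharp}} \emph{(optimality)} shows that, for
generic systems, the factor $\eps^{1/3}$ cannot be improved. It is not used in the
proof of Theorem~\ref{thm:return}.
\item \textbf{Corollary~\ref{cor:original}} \emph{(range of validity)} concludes
that~\eqref{eq:original} holds as stated if $\sigma'/\sigma$ is at least of order
$\eps^{1/6}$, and that for generic systems it fails otherwise.
\end{itemize}
Thus~\eqref{eq:original} cannot be proved in the generality in which it was
stated. Section~\ref{sec:Koper} shows that it already fails for the Koper model,
the example studied in~\cite{BGK}. The three classical facts that we use are
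stated in Appendix~\ref{app}.

\medskip\noindent
\textbf{Notations:} The letters $c,C,\kappa$ stand for positive constants, which
may change from line to line. They depend on the system, on $P_2$ and on
$\Sigma_1$, but not on $\eps,\sigma,\sigma'$ or on the thresholds $h,h_1,H$. The
parameter $\eps$ is always sufficiently small, and limits are taken as $\eps\to0$
unless we say otherwise. Minimum and maximum are denoted by $\wedge$ and $\vee$,
the Euclidean norm by $\norm{\cdot}$, and the Lebesgue measure of a set $J$ by
$\abs J$.

\section{The global return -- The setup}
\label{sec:setup}

We write $w=(y,z)$ and $X=(x,w)\in\R^3$, and consider the solution of
\begin{equation}
\label{eq:SDE}
\begin{split}
\dd x_s&=\frac1\eps f(X_s)\,\dd s+\frac{\sigma}{\sqrt\eps}F(X_s)\,\dd W_s\;,\\
\dd w_s&=g(X_s)\,\dd s+\sigma'G(X_s)\,\dd W_s\;,
\end{split}
\end{equation}
with $X_0=P_2$. Here $W$ is a finite-dimensional standard Brownian motion and
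$g=(g_1,g_2)$. All coefficients may depend on $\eps$.
\begin{itemize}
\item[(H0)] The functions $f,g$ are $C^3$ in $(X,\eps)$. The matrices $F,G$ are
$C^1$ in $X$, and bounded uniformly in $X$ and $\eps$.
\end{itemize}
The next three assumptions concern the limit $\eps=0$. The fast flow is given by
$x'=f(x,w)$ with $w$ frozen. The slow flow is given by $\dot w=g$ on the attracting
critical manifold $C_0^a=\{f=0,\ \partial_xf<0\}$. The section $\Sigma_1$ is a
compact rectangle in a plane $\{y=y_1^*\}$.
\begin{itemize}
\item[(H1)] The singular orbit $\Gamma$ of $P_2$ has four non-trivial segments. The
fast flow takes $P_2$ to a point $Q_-\in C_0^a$. The slow flow takes $Q_-$ to a
boundary point $Q$ of $C_0^a$, in a finite time $s_*$. A fast orbit connects $Q$ to
a point $Q_+\in C_0^a$. Finally, the slow flow takes $Q_+$ to a point
$Q_1\in C_0^a$.
\item[(H2)] The point $Q$ is a regular fold: there $f=\partial_xf=0$, while
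$\partial_x^2f\neq0$ and $\partial_wf\cdot g\neq0$.
\item[(H3)] The orbit $\Gamma$ first meets $\Sigma_1$ at its end point $Q_1$. This
point is in the interior of the rectangle, and $g_1(Q_1)\neq0$.
\end{itemize}
These are the parts of Assumptions (A0)--(A5) of~\cite{BGK} that we need.
In particular, (H1) and (H3) put into words the geometry that (A4) prescribes by a
figure. The remaining half of (A5) will be used only to prove optimality:
\begin{itemize}
\item[(H4)] We have $\norm{\psi F(X)+v^{\mathrm T}G(X)}^2\geqs c(\psi^2+\norm v^2)$
for all $X\in\R^3$, $\psi\in\R$ and $v\in\R^2$.
\end{itemize}

We make two reductions. Only paths that stay near $\Gamma$ until they hit
$\Sigma_1$ will matter. We may therefore modify $f$ and $g$ outside a large ball so
that they are bounded, together with their derivatives. Next, replacing $x$ by
$-x$ if necessary, we may assume that
\begin{equation}
\label{eq:signs}
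\partial_x^2f(Q)>0\qquad\text{and}\qquad(\partial_wf\cdot g)(Q)>0\;.
\end{equation}
Indeed, along the slow flow, $(\partial_xf)^2$ tends to $0$ from above as
$s\uparrow s_*$, and its derivative tends to the value of
$-2\,\partial_x^2f\,(\partial_wf\cdot g)$ at $Q$. Hence the two signs agree.

\section{The deterministic solution}
\label{sec:det}

Let $X^{\det}$ be the solution of~\eqref{eq:SDE} for $\sigma=\sigma'=0$, and set
\begin{equation}
r=\eps^{1/3}\;,\qquad
\phi(s)=f(X^{\det}_s)\;,\qquad
a(s)=\partial_xf(X^{\det}_s)\;,\qquad
\lambda(s)=(-a(s))\vee r\;.
\end{equation}
The main point of the next result is that whenever the fast variable fails to
contract, it moves quickly. A change of speed will then act on it efficiently.

\begin{prop}
\label{prop:det}
The solution $X^{\det}$ first hits $\Sigma_1$ at a time $T\leqs C$, in a point
$P_1=(x_1^*,y_1^*,z_1^*)$. There is a constant $\delta>0$ such that the following
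holds, with $T'=T+\delta$ and $I=[T-\delta,T']$.
\begin{itemize}
\item[\rm(a)] We have $\dist(X^{\det},\Sigma_1)\geqs c$ on $[0,T-\delta]$, and
$a\leqs-c$ on $[T-2\delta,T']$. On $I$ we have $\abs{\dot y^{\det}}\geqs c$ and
$\norm{\dot X^{\det}}\leqs C$, and the $c$-neighbourhood of $(x^{\det},z^{\det})$
lies in the rectangle defining $\Sigma_1$.
\item[\rm(b)] With $J=\{s\in[0,T']\colon a(s)>-r\}$, we have
\begin{equation}
\label{eq:det}
\abs\phi\geqs c(a^2+r^2)\ \text{ on $J$}\;,\qquad
\abs J\leqs Cr^2\;,\qquad
\int_0^{T'}\frac{\dd s}{\lambda(s)}\leqs C\;.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Put $\alpha=\partial_wf\cdot g$, $\beta=\partial_x^2f$ and
$\gamma=\partial_w\partial_xf\cdot g$. Along $X^{\det}$, the chain rule gives
\begin{equation}
\label{eq:chain}
\eps\dot\phi=a\phi+\eps\alpha\;,\qquad\eps\dot a=\beta\phi+\eps\gamma\;.
\end{equation}
By~\eqref{eq:signs}, there are constants $c_0,C_0>0$ such that
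$\alpha,\beta\in[c_0,C_0]$ and $\abs\gamma\leqs C_0$ near $Q$. Let
$c_1=c_0/(2+2C_0)<1$. Fix a closed ball $U$ centred at $Q$, independent of $\eps$,
in which these bounds hold and in which
\begin{equation}
\label{eq:U}
C_0\bigl(r+\abs{\partial_xf}\bigr)\leqs\tfrac12c_0c_1\;.
\end{equation}
Fix $s_0\in(0,s_*)$ such that the first slow segment of $\Gamma$ is in the interior
of $U$ from time $s_0$ on. Let $s_2$ be the first time after $s_0$ at which
$X^{\det}$ reaches $\partial U$.

\medskip\noindent
\emph{Step 1: Before the fold.}
Tikhonov's theorem (Lemma~\ref{lem:Tikhonov}) provides a constant $t_0$ such that
$a\leqs-c$ on $[t_0\eps,s_0]$. On $[0,t_0\eps]$ the solution follows a compact piece
of the first fast orbit, so that $\abs\phi\geqs c$. This proves the part
of~\eqref{eq:det} that concerns $[0,s_0]$. Near $s_0$, both $a$ and $\alpha$
converge uniformly to continuous functions of $s$. Variation of constants
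in~\eqref{eq:chain} therefore yields
\begin{equation}
\label{eq:entry}
\abs{a(s_0)}\,\phi(s_0)/\eps=\alpha(s_0)+o(1)\;.
\end{equation}

\medskip\noindent
\emph{Step 2: Through the fold.}
On $[s_0,s_2]$ put $A=a/r$ and $B=\phi/r^2$. With a prime denoting
$r^2\,\dd/\dd s$, the equations~\eqref{eq:chain} become
\begin{equation}
\label{eq:AB}
B'=AB+\alpha\;,\qquad A'=\beta B+r\gamma\;.
\end{equation}
Whenever $B(1+\abs A)\geqs c_1$, Condition~\eqref{eq:U} gives
$r\abs\gamma\leqs c_0B/2$, and thus
\begin{equation}
\label{eq:Aprime}
\tfrac12c_0B\leqs A'\leqs2C_0B\;.
\end{equation}
At time $s_0$ we have $A<0$, and $B(1-A)>c_1$ by~\eqref{eq:entry}. The last
inequality persists as long as $A\leqs0$. Indeed, equality would imply
$B\vee\abs{AB}\leqs c_1$, and hence
\[
\bigl(B(1-A)\bigr)'=(AB+\alpha)(1-A)-BA'\geqs c_0-c_1-2C_0c_1>0\;.
\]
When $A$ reaches $0$ we thus have $B\geqs c_1$. From then on $A$ and $B$ both
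increase, and $\dd B/\dd A\geqs A/(2C_0)$, by~\eqref{eq:AB} and~\eqref{eq:Aprime}.
Consequently, on all of $[s_0,s_2]$,
\begin{equation}
\label{eq:barrier}
B\wedge A'\geqs c\,\omega(A)\;,\qquad\text{where}\quad
\omega(A)=
\begin{cases}
1/(1-A)&\text{if $A\leqs0$\;,}\\
1+A^2&\text{if $A\geqs0$\;.}
\end{cases}
\end{equation}
For $A>-1$, this contains the first bound in~\eqref{eq:det}. Taking $A$ as variable
of integration, we also get, for every $s\in[s_0,s_2)$,
\begin{align}
\label{eq:time}
s_2-s&\leqs Cr^2\int_{A(s)}^\infty\frac{\dd A}{\omega(A)}
\leqs C\bigl(r^2+a(s)^2\bigr)\;,\\
\nonumber
\int_{s_0}^{s_2}\frac{\dd s}{\lambda}
&\leqs Cr\int_{A(s_0)}^\infty\frac{\dd A}{\omega(A)\,((-A)\vee1)}
\leqs Cr\bigl(1+\abs{A(s_0)}\bigr)\leqs C\;.
\end{align}
Since $a$ is increasing, \eqref{eq:time} shows that
$\abs{J\cap[s_0,s_2]}\leqs Cr^2$. This proves~\eqref{eq:det} on $[s_0,s_2]$.

\medskip\noindent
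\emph{Step 3: After the fold.}
For any fixed $s\in(s_0,s_*)$, Lemma~\ref{lem:Tikhonov} applies up to time $s$, so
that $s_2>s$ for small $\eps$. Letting first $\eps\to0$ and then $s\uparrow s_*$
in~\eqref{eq:time}, we see that $s_2\to s_*$. On the short interval $[s,s_2]$, the
solution starts near $Q$, its slow component is almost constant, and $x^{\det}$
increases. Hence it stays close to $\Gamma$, and $X^{\det}_{s_2}$ converges to the
point where the fast orbit from $Q$ leaves $U$.

We can now apply Lemma~\ref{lem:Tikhonov} from time $s_2$ until shortly after the
slow flow has passed $Q_1$. As in Step~1, this gives~\eqref{eq:det} on the remaining
interval. Together with (H3), it also gives the existence of $T$ and, for small
$\delta$, all of (a) except the bound on $\dot x^{\det}=\phi/\eps$. That bound
follows from~\eqref{eq:chain}, because $a\leqs-c$ on $[T-2\delta,T']$.
\end{proof}

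\section{The stochastic system}
\label{sec:stoch}

\subsection{Synchronisation}
\label{ssec:sync}

Define the feedback gain by $k=(a+r)/\phi$ on $J$, and $k=0$ on $[0,T']\setminus J$.
By~\eqref{eq:det}, it is Lipschitz continuous for each fixed $\eps$, and
\begin{equation}
\label{eq:k}
a-k\phi=-\lambda\;,\qquad\abs k\leqs C/r\;,\qquad\lambda\abs k\leqs C\;.
\end{equation}
Extend $k$ by $0$ beyond $T'$, and let $\chi(u)=(-\frac12)\vee(u\wedge\frac12)$. For
each sample path, solve the ordinary differential equation
\begin{equation}
\label{eq:clock}
\dot\theta_s=1+\chi\bigl(k(\theta_s)(x_s-x^{\det}_{\theta_s})\bigr)\;,
\qquad\theta_0=0\;.
\end{equation}
The right-hand side is continuous, locally Lipschitz in $\theta$, and takes values
in $[\frac12,\frac32]$. The solution is therefore unique, adapted and strictly
increasing. Its inverse $t\mapsto S_t$ is a family of stopping times with
$\dot S_t\leqs2$. We measure deviations in the new time $t$, by setting
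\begin{equation}
\xi_t=x_{S_t}-x^{\det}_t\;,\qquad\eta_t=w_{S_t}-w^{\det}_t\;.
\end{equation}
By optional stopping,
\[
M^x_t=\frac{\sigma}{\sqrt\eps}\int_0^{S_t}F(X_s)\,\dd W_s
\qquad\text{and}\qquad
M^w_t=\sigma'\int_0^{S_t}G(X_s)\,\dd W_s
\]
are continuous martingales for the time-changed filtration. The quadratic variation
of $M^x$ grows at rate at most $C\sigma^2/\eps$, and that of each component of $M^w$
at rate at most $C(\sigma')^2$.

As long as $\abs{k\xi}\leqs\frac12$, we have $\dot S=1/(1+k\xi)$, and therefore
\begin{align*}
\dd\xi_t&=\frac1\eps\,\frac{f(X_{S_t})-\phi-k\phi\,\xi_t}{1+k\xi_t}\,\dd t
+\dd M^x_t\;,\\
\dd\eta_t&=\frac{g(X_{S_t})-g(X^{\det}_t)-k\,g(X^{\det}_t)\,\xi_t}{1+k\xi_t}\,\dd t
+\dd M^w_t\;.
\end{align*}
Put $m(t)=\partial_xg(X^{\det}_t)-k(t)g(X^{\det}_t)$, so that
$\norm m\leqs C(1+\abs k)$. By Taylor's formula, the two numerators equal
$-\lambda\xi$ and $m\xi$, up to errors $\cO(\xi^2+\norm\eta)$. Dropping the
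denominators from these linear terms costs $\cO(\lambda\abs k\xi^2)$ and
$\cO(\norm m\abs k\xi^2)$, respectively. In view of~\eqref{eq:k}, we obtain
\begin{equation}
\label{eq:deviation}
\begin{aligned}
\dd\xi_t&=\frac1\eps(-\lambda\xi_t+R_1)\,\dd t+\dd M^x_t\;,\qquad&
\abs{R_1}&\leqs C\bigl(\xi_t^2+\norm{\eta_t}\bigr)\;,\\
\dd\eta_t&=(m\xi_t+R_2)\,\dd t+\dd M^w_t\;,&
\norm{R_2}&\leqs C(1+k^2)\bigl(\xi_t^2+\norm{\eta_t}\bigr)\;.
\end{aligned}
\end{equation}
The first equation is contracting at all times, since $\lambda\geqs r$. To solve the
system, we introduce the deterministic functions
\[
E(t,u)=\exp\biggl\{-\frac1\eps\int_u^t\lambda\biggr\}\;,\quad
q(t)=\frac1\eps\int_0^tE(t,u)\,\dd u\;,\quad
p(u)=\int_u^{T'}E(t,u)m(t)\,\dd t\;.
\]
Thus $q$ is the response of $\xi$ to the forcing $R_1=1$, while $p(u)$ is the
displacement of $\eta$ caused by a unit impulse given to $\xi$ at time $u$.

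\begin{lem}
\label{lem:pq}
We have $q\leqs1/r$ and $\norm p\leqs Cr$ on $[0,T']$, and $q\leqs C$ on $I$.
Furthermore,
\begin{equation}
\label{eq:pq}
\int_0^{T'}\bigl(k^2+\norm m\,q\bigr)\,\dd t\leqs C\;,\qquad
\int_0^{T'}\norm p^2\,\dd t\leqs Cr\eps\;.
\end{equation}
\end{lem}

\begin{proof}
The bounds on $[0,T']$ follow from $\lambda\geqs r$, $\norm m\leqs C/r$ and
$\eps=r^3$. On $I$, Proposition~\ref{prop:det}\,(a) gives
$q\leqs r^{-1}\e^{-c\delta/\eps}+1/c$. Next, $\eps\dot q=1-\lambda q$ implies
\[
\frac\eps2\frac{\dd}{\dd t}q^2=q-\lambda q^2
=\frac1\lambda-q-\frac{(1-\lambda q)^2}{\lambda}\leqs\frac1\lambda-q\;.
\]
As $q(0)=0$, it follows that $\int q\leqs\int1/\lambda\leqs C$. The functions $k^2$
and $\abs k\,q$ are at most $C/r^2$, and vanish outside $J$, which has measure at most
$Cr^2$. This proves the first bound in~\eqref{eq:pq}. By Fubini's theorem,
$\int\norm p\leqs\eps\int\norm m\,q\leqs C\eps$, and the second bound follows from
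$\norm p\leqs Cr$.
\end{proof}

\subsection{Estimating the deviations}
\label{ssec:deviations}

The two noise intensities enter through the combination
\begin{equation}
\hat\sigma^2=\sigma^2\eps^{1/3}+(\sigma')^2\;.
\end{equation}

\begin{prop}
\label{prop:tube}
There exist constants $h_0,\kappa,C>0$ with the following property. For all $h>0$
and $0<H\leqs h_0r^2$, the bounds
\begin{equation}
\label{eq:tube}
r\abs{\xi_t}+\norm{\eta_t}\leqs CH\ \text{ on $[0,T']$}\;,\qquad
\abs{\xi_t}\leqs\tfrac12h+CH\ \text{ on $I$}
\end{equation}
hold outside an event of probability at most
$C\eps^{-1}\bigl(\e^{-\kappa h^2/\sigma^2}+\e^{-\kappa H^2/\hat\sigma^2}\bigr)$.
\end{prop}

\begin{proof}
Set
\[
\xi^0_t=\int_0^tE(t,u)\,\dd M^x_u\;,\qquad N_t=M^w_t+\int_0^tp(u)\,\dd M^x_u\;.
\]
We show that~\eqref{eq:tube} holds on the event
\[
\Omega_0=\Bigl\{\sup_{[0,T']}\norm N\leqs H\;,\quad
\sup_{[0,T']}\abs{\xi^0}\leqs H/r\;,\quad
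\sup_I\abs{\xi^0}\leqs h/2\Bigr\}\;.
\]

\noindent
\emph{Step 1: The probability of $\Omega_0$.}
By~\eqref{eq:pq}, each component of $N$ has quadratic variation at most
$C\hat\sigma^2$. By Lemma~\ref{lem:Bernstein}, the first condition thus fails with
probability at most $4\e^{-\kappa H^2/\hat\sigma^2}$.

For the other two conditions, consider an interval $[t_1,t_2]$ of length at most
$\eps$. Since $\lambda\leqs C$, on this interval we have
$\abs{\xi^0_t}\leqs C\abs{\int_0^tE(t_2,u)\,\dd M^x_u}$. The integral is a martingale
in $t$. Its quadratic variation at time $t_2$ is at most $C\sigma^2q(t_2)$, because
$E^2\leqs E$. Hence, for every $\ell>0$,
\[
\P\Bigl\{\sup_{[t_1,t_2]}\abs{\xi^0}>\ell\Bigr\}
\leqs2\exp\biggl\{-\frac{\kappa\ell^2}{\sigma^2q(t_2)}\biggr\}\;.
\]
Divide $[0,T']$ into at most $C/\eps$ such intervals, and use $\ell=H/r$ and
$q\leqs1/r$. Do the same for $I$, with $\ell=h/2$ and $q\leqs C$. Since
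$r\sigma^2\leqs\hat\sigma^2$, summing gives the required bound on $\P(\Omega_0^c)$.

\medskip\noindent
\emph{Step 2: The deviations on $\Omega_0$.}
Let $\tau=T'\wedge\inf\{t\colon\xi_t^2\geqs H\}$ and
$\bar\eta_t=H+\sup_{u\leqs t}\norm{\eta_u}$. On $[0,\tau]$ we have
$\abs{k\xi}\leqs C\sqrt{h_0}\leqs\frac12$, provided $h_0$ is small. Thus
\eqref{eq:deviation} applies, with constants that do not depend on $h_0$. Its first
equation gives
\begin{equation}
\label{eq:xi}
\abs{\xi_t-\xi^0_t}=\biggl|\frac1\eps\int_0^tE(t,u)R_1\,\dd u\biggr|
\leqs Cq(t)\bar\eta_t\;.
\end{equation}
Since $\dot p=\lambda p/\eps-m$, we have $\dd(p\xi^0)=-m\xi^0\,\dd t+p\,\dd M^x$. The
second equation in~\eqref{eq:deviation} can therefore be written as
\[
\eta_t=N_t-p(t)\xi^0_t+\int_0^t\bigl[m(\xi-\xi^0)+R_2\bigr]\,\dd u\;.
\]
On $\Omega_0$ the first two terms are $\cO(H)$, so that for $t\leqs\tau$,
\[
\bar\eta_t\leqs CH+C\int_0^t\bigl(1+k^2+\norm m\,q\bigr)\bar\eta_u\,\dd u\;.
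\]
Gronwall's lemma and~\eqref{eq:pq} yield $\bar\eta_\tau\leqs CH$. By~\eqref{eq:xi},
we then have $\abs\xi\leqs CH/r$ on $[0,\tau]$. In particular
$\xi_\tau^2\leqs Ch_0H<H$ if $h_0$ is small enough, and hence $\tau=T'$. This proves
the first bound in~\eqref{eq:tube}. The second one follows from~\eqref{eq:xi},
because $q\leqs C$ on $I$.
\end{proof}

\section{From sample paths to the return map}
\label{sec:return}

\subsection{The global return map}

Let $(x_1,y_1^*,z_1)$ be the point at which the solution of~\eqref{eq:SDE} first
hits $\Sigma_1$. If it never does, we set $x_1=z_1=\infty$.

\begin{thm}[Global return map]
\label{thm:return}
Assume {\rm(H0)--(H3)}. There exist constants $\eps_0,\kappa,C>0$ such that, for all
$0<\eps\leqs\eps_0$, all $\sigma,\sigma'>0$ and all $0<h_1\leqs h$,
\begin{multline}
\label{eq:return}
\P\bigl\{\abs{x_1-x_1^*}>h\text{ or }\abs{z_1-z_1^*}>h_1\bigr\}
\leqs\frac C\eps\biggl(
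\exp\biggl\{-\frac{\kappa h^2}{\sigma^2}\biggr\}\\
+\exp\biggl\{-\frac{\kappa h_1^2}{\sigma^2\eps^{1/3}+(\sigma')^2}\biggr\}
+\exp\biggl\{-\frac{\kappa\eps}{\sigma^2+(\sigma')^2\eps^{-1/3}}\biggr\}\biggr)\;.
\end{multline}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:tube} with $H=c_*(h_1\wedge r^2)$, where $c_*\leqs h_0$
is a small constant. Since $r^4/\hat\sigma^2=\eps/(\sigma^2+(\sigma')^2\eps^{-1/3})$,
the probability of the exceptional event is bounded as in~\eqref{eq:return}.

Suppose that~\eqref{eq:tube} holds. The path $t\mapsto X_{S_t}$ has the same
first-hitting point as $X$, and stays within $\cO(r)$ of $X^{\det}$. By
Proposition~\ref{prop:det}\,(a), it avoids $\Sigma_1$ on $[0,T-\delta]$. For the same
reason, it crosses the plane $\{y=y_1^*\}$ during $I$, and can meet this plane
during $I$ only inside $\Sigma_1$. At the first such time $t$,
\[
c\abs{t-T}\leqs\abs{y^{\det}_t-y_1^*}\leqs\norm{\eta_t}\leqs CH\;.
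\]
As $\dot X^{\det}$ is bounded on $I$, it follows that $\abs{z_1-z_1^*}\leqs CH$ and
$\abs{x_1-x_1^*}\leqs\frac12h+CH$. It remains to choose $c_*$ so small that
$CH\leqs\frac12h_1$.
\end{proof}

For $\sigma\ll\eps^{1/2}$ and $\sigma'\ll\eps^{2/3}$, and up to the logarithm due to
the prefactor, the spreading on $\Sigma_1$ is thus at most of order
\begin{itemize}
\item $\sigma+\sigma'$ for the fast variable $x$,
\item $\sigma\eps^{1/6}+\sigma'$ for the slow variable $z$.
\end{itemize}

\subsection{Optimality}

The term $\sigma\eps^{1/6}$ has a simple heuristic explanation. At the fold, $x$
fluctuates by $\sigma\eps^{-1/6}$, cf.~\cite[Section~3.3]{BGbook}, and moves at speed
$\eps^{-1/3}$. The time of the jump should thus fluctuate by $\sigma\eps^{1/6}$, which
displaces the slow variables in the direction $g(Q)$. This displacement is visible
on $\Sigma_1$ unless it is parallel to the slow flow at the landing point. We
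therefore set, for $\eps=0$,
\begin{equation}
\Delta=\det\bigl(g(Q),g(Q_+)\bigr)\;.
\end{equation}
The condition $\Delta\neq0$ is generic, since $g(Q)\neq0$ and a small change of $g$
near $Q_+$ moves neither $Q$ nor $Q_+$. To obtain a rigorous lower bound, we express
the variance through the adjoint equation, as is usual in the theory of phase
diffusion (on which see, e.g.,~\cite{GPS}).

\begin{thm}[Optimality]
\label{thm:sharp}
Assume {\rm(H0)--(H4)} and $\Delta\neq0$. Fix a sufficiently small $\eps$ and a ratio
$\nu=\sigma'/\sigma>0$. As $\sigma\to0$, the variable $(z_1-z_1^*)/\sigma$ converges in
law to a centred Gaussian variable of variance
\begin{equation}
V\geqs c\,(\eps^{1/3}+\nu^2)\;,
\end{equation}
where $c>0$ depends neither on $\eps$ nor on $\nu$.
\end{thm}

\begin{proof}
All coefficients below are evaluated along $X^{\det}$.

\medskip\noindent
\emph{Step 1: The variance.}
By Lemma~\ref{lem:small}, as $\sigma\to0$ the process $(X-X^{\det})/\sigma$ converges
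to the solution $Y=(Y^x,Y^w)$ of the linearised equation with noise
$(\eps^{-1/2}F,\nu G)\,\dd W$. By Proposition~\ref{prop:det}\,(a), the hitting time of
$\Sigma_1$ is then $T-\sigma Y^y_T/g_1(P_1)+o(\sigma)$ in probability. Hence
$(z_1-z_1^*)/\sigma$ converges in probability to $v_T\cdot Y^w_T$, where
$v_T=(-g_2(P_1)/g_1(P_1),1)$. Let $(\psi,v)$ solve
\begin{equation}
\label{eq:adjoint}
\eps\dot\psi=-a\psi-\partial_xg\cdot v\;,\qquad
\dot v=-\psi\,\partial_wf-(\partial_wg)^{\mathrm T}v\;,
\end{equation}
with $\psi(T)=0$ and $v(T)=v_T$. Then
$\dd(\eps\psi Y^x+v\cdot Y^w)=(\sqrt\eps\,\psi F+\nu v^{\mathrm T}G)\,\dd W$. The limit
is thus centred Gaussian, and (H4) gives
\begin{equation}
\label{eq:V}
V\geqs c\int_0^T\bigl(\eps\psi^2+\nu^2\norm v^2\bigr)\,\dd s\;.
\end{equation}
The functions $\psi$ and $v$ do not depend on $\nu$. Since
$\dot X^{\det}=(\phi/\eps,g)$ solves the linearised equation without noise,
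$\psi\phi+v\cdot g$ is constant. Evaluating it at time $T$, we find
\begin{equation}
\label{eq:conserved}
v\cdot g=-\psi\phi\qquad\text{on $[0,T]$\;.}
\end{equation}

\medskip\noindent
\emph{Step 2: After the jump.}
We use the notation from the proof of Proposition~\ref{prop:det}. Let
$s_1\in(s_0,s_2)$ be the time at which $A=-1$, and let $s_3=s_2+r^2$. Then
$s_3-s_1\leqs Cr^2$ by~\eqref{eq:time}. Since $\eps\ll r^2\ll1$,
Lemma~\ref{lem:Tikhonov} shows that $X^{\det}_{s_3}\to Q_+$ and that $a\leqs-c$ on
$[s_3,T]$.

We claim that $\abs\psi<K\norm v$ on $[s_3,T]$, for a large constant $K$. This holds
at time $T$. At a time of equality we have $v\neq0$, and~\eqref{eq:adjoint} gives
\[
\frac{\dd}{\dd s}\bigl(\abs\psi-K\norm v\bigr)
\geqs\Bigl(\frac{cK-C}{\eps}-CK(1+K)\Bigr)\norm v>0\;.
\]
There can thus be no last time of equality, and the claim follows. It implies
$\norm{\dot v}\leqs C\norm v$, so that $c\leqs\norm v\leqs C$ and $\abs\psi\leqs C$ on
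$[s_3,T]$. By~\eqref{eq:V}, we obtain $V\geqs c\nu^2$. Moreover $\phi(s_3)\to0$,
and~\eqref{eq:conserved} yields
\begin{equation}
\label{eq:perp}
v(s_3)\cdot g(Q_+)\to0\;.
\end{equation}

\medskip\noindent
\emph{Step 3: Across the jump.}
By~\eqref{eq:V}, it remains to show that $\int_0^T\psi^2\geqs c/r^2$. Suppose instead
that $r^2\int_0^T\psi^2\to0$ along a sequence $\eps\to0$. The interval
$J'=[s_1-r^2,s_3]$ has length $\cO(r^2)$, so $\int_{J'}\abs\psi\to0$ by the
Cauchy--Schwarz inequality. The second equation in~\eqref{eq:adjoint} then shows that
$v=v(s_3)+o(1)$ uniformly on $J'$.

On $[s_0,s_1]$, Equation~\eqref{eq:AB} gives $B'\leqs C_0-B$, and $B(s_0)=\cO(r)$
by~\eqref{eq:entry}. Hence $0<\phi\leqs Cr^2$ there. On $[s_1-r^2,s_1]$, the slow
variables converge to those of $Q$, and $\phi\to0$. Since $Q$ is the only zero of $f$
on its fast fibre in $U$, we have $X^{\det}\to Q$ uniformly on this interval.
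Averaging~\eqref{eq:conserved} over it, we get
\[
\abs{v(s_3)\cdot g(Q)}\leqs\frac1{r^2}\int_{s_1-r^2}^{s_1}\abs{\psi\phi}\,\dd s+o(1)
\leqs C\int_{J'}\abs\psi\,\dd s+o(1)\to0\;.
\]
Together with~\eqref{eq:perp} and $\Delta\neq0$, this forces $v(s_3)\to0$,
contradicting $\norm{v(s_3)}\geqs c$.
\end{proof}

\subsection{Consequences for the original estimate}

\begin{cor}[Range of validity]
\label{cor:original}
Assume {\rm(H0)--(H3)}, and let $\sigma'=\nu(\eps)\sigma$ with $\nu(\eps)>0$.
\begin{itemize}
\item[\rm(i)] If $\liminf_{\eps\to0}\nu\eps^{-1/6}>0$, then~\eqref{eq:original} holds
for all small $\eps$, all $\sigma>0$ and all $0<h_1\leqs h$.
\item[\rm(ii)] If $\liminf_{\eps\to0}\nu\eps^{-1/6}=0$, and if {\rm(H4)} holds and
$\Delta\neq0$, then there is a choice of $\sigma=\sigma(\eps)\leqs\eps^3$ for which no
constants $h_0,\kappa,C$ make~\eqref{eq:original} true for all small $\eps$.
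\end{itemize}
\end{cor}

\begin{proof}
In case (i) we have $\sigma^2\eps^{1/3}+(\sigma')^2\leqs C(\sigma')^2$, so
that~\eqref{eq:return} implies~\eqref{eq:original}.

In case (ii), take a sequence $\eps\to0$ along which $\nu\eps^{-1/6}\to0$, and put
\[
h=\sigma^{2/3}\;,\qquad h_1=\sigma\sqrt{V\abs{\log\eps}}\;.
\]
For fixed $\eps$ and $\sigma\to0$, both $h_1/h$ and $h^2/h_1$ tend to $0$. By
Theorem~\ref{thm:sharp}, $\P\{\abs{z_1-z_1^*}>h_1\}$ tends to
$\P\{Z^2>\abs{\log\eps}\}$, where $Z$ is standard normal. This limit exceeds $\eps$
when $\eps$ is small. We can thus choose $\sigma(\eps)\leqs\eps^3$ such that
$h^2/\eps\leqs h_1\leqs h$ and such that the left-hand side of~\eqref{eq:original}
exceeds $\eps$.

Now fix any $h_0,\kappa,C$. The pair $(h,h_1)$ is admissible for small $\eps$. The
first and third exponentials in~\eqref{eq:original} are at most
$\e^{-\kappa/(2\eps^2)}$. The second one equals $\eps$ raised to the power
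$\kappa V/(\eps\abs{\log\eps}+\nu^2)$, and this power tends to infinity because
$V\geqs c\eps^{1/3}$. The right-hand side of~\eqref{eq:original} is therefore
$o(\eps)$.
\end{proof}

\begin{rem}
The discrepancy can be seen in Step~2 of the proof of~\cite[Theorem~6.1]{BGK}. There,
a deviation $\xi$ at the fold is taken to displace the slow variables by
$\cO(\eps^{2/3}\abs\xi)$ on a section $\{x=\text{const}\}$ beyond the fold. This is the
appropriate size for solutions compared at equal times in the fold region. It leaves
out the difference between their arrival times at the section, which has order
$\eps^{1/3}\abs\xi$.
\end{rem}

\begin{rem}
In the degenerate case $\Delta=0$, Theorem~\ref{thm:return} and part (i) of the
corollary still apply. We do not decide whether~\eqref{eq:original} then extends to
$\sigma'\ll\sigma\eps^{1/6}$.
\end{rem}

\section{An example -- The Koper model}
\label{sec:Koper}

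For parameter values used in~\cite[Section~7]{BGK}, the Koper model~\cite{Koper} has
\[
f=y-x^3+3x\;,\qquad g_1=-10x-2y+z+14\;,\qquad g_2=y-z-7\;.
\]
As in that work, we take $P_2=(0.5,-2.1,-8)$, $y_1^*=-1.8$, and a constant invertible
noise matrix. Then (H0) and (H4) hold.

Let us follow the singular orbit. The fast flow takes $P_2$ to the sheet $x<-1$. As
long as $-2.1\leqs y\leqs2$, the variable $z$ stays in $[-9.1,-5)$. Thus $g_1>10$ on
this sheet, and the orbit reaches a regular fold $Q=(-1,2,z_Q)$ within time $0.41$. It
then jumps to $Q_+=(2,2,z_Q)$. While $y\geqs0$, we now have $x\geqs\sqrt3$ and
$g_1<-8$, so $y$ reaches $0$ within a further time $0.25$. At that moment $z<-6$,
because $\dot z\leqs3$ whenever $z\geqs-8$. For $-1.8\leqs y\leqs0$, the inequality
$z<-6$ persists and $x>1.2$, so that $g_1<-0.4$. Hence (H1)--(H3) hold for any
rectangle $\Sigma_1\subset\{x>1,\ y=-1.8\}$ around the point of arrival. Finally,
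\[
\Delta=\det
\begin{pmatrix}
z_Q+20&z_Q-10\\
-z_Q-5&-z_Q-5
\end{pmatrix}
=-30\,(z_Q+5)>0\;.
\]
Both parts of Corollary~\ref{cor:original} thus apply to this model. For instance,
\eqref{eq:original} fails for $\sigma'=\sigma\sqrt\eps$. The simulations
in~\cite{BGK} all use $\sigma'=\sigma$, a case in which~\eqref{eq:original} is true.

\appendix

\section{Classical tools}
\label{app}

\begin{lem}[Tikhonov's theorem~\cite{Tikhonov,LST}]
\label{lem:Tikhonov}
Suppose that the fast orbit $(\hat x(t),w_0)$ of a point $P$ converges, as
$t\to\infty$, to a point $(\hat x_\infty,w_0)\in C_0^a$. Suppose also that the slow
orbit $\bar X_s$ of the latter point stays in $C_0^a$ for $0\leqs s\leqs L$. Then
deterministic solutions of~\eqref{eq:SDE} whose initial points converge to $P$ as
$\eps\to0$ satisfy
\[
X^{\det}_s=\bar X_s+\bigl(\hat x(s/\eps)-\hat x_\infty,0,0\bigr)+o(1)
\qquad\text{uniformly in $s\in[0,L]$\;.}
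\]
\end{lem}

\begin{lem}[Exponential inequality~{\cite[Chapter~IV, \S3]{RY}}]
\label{lem:Bernstein}
Let $M$ be a real continuous martingale with $M_0=0$. If
$\langle M\rangle_t\leqs D$ almost surely for a number $D>0$, then for all $\ell>0$,
\[
\P\Bigl\{\sup_{u\leqs t}\abs{M_u}\geqs\ell\Bigr\}\leqs2\,\e^{-\ell^2/(2D)}\;.
\]
\end{lem}

\begin{lem}[Small-noise limit, cf.~{\cite[Chapter~2, \S2]{FW}}]
\label{lem:small}
Let $X$ solve $\dd X=b(X)\,\dd s+\sigma\,\Xi(X)\,\dd W$ with a fixed initial point,
where $b$ has bounded first and second derivatives and $\Xi$ is bounded and $C^1$. Let
$X^{\det}$ be the solution for $\sigma=0$. As $\sigma\to0$, the process
$(X-X^{\det})/\sigma$ converges in probability, uniformly on bounded time intervals, to
the solution of
\[
\dd Y=Db(X^{\det})Y\,\dd s+\Xi(X^{\det})\,\dd W\;,\qquad Y_0=0\;.
\]
\end{lem}

\begin{proof}
Gronwall's lemma gives $\sup\norm{X-X^{\det}}=\cO(\sigma)$ in probability. The
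difference $(X-X^{\det})/\sigma-Y$ solves a linear integral equation, forced by a
Taylor remainder $\cO(\sigma)$ and by $\int[\Xi(X)-\Xi(X^{\det})]\,\dd W$. Both terms
tend to $0$ uniformly in probability, and Gronwall's lemma applies again.
\end{proof}

\end{document}
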